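\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{Conformally related convex Douglas metrics\\ come from Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find all tangent norms of conformally related Douglas metrics, in every dimension and without assuming smoothness or strict convexity. They form two explicit families built from Euclidean Jordan algebras.
\end{abstract}

\section{Introduction}

By a {\it convex Finsler metric} on a manifold $M$ of dimension $n\ge2$ we mean a continuous function $F$ on $TM$ which is a norm on every tangent space. Norms need not be symmetric. We call $F$ {\it Douglas} if, for some torsion-free connection $\Gamma$ with continuous coefficients,
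\begin{equation}\label{EL}
y^kF_{x^ky^s}-F_{x^s}=\Gamma^i_{jk}y^jy^kF_{y^iy^s}
\end{equation}
in the sense of distributions on $TM\setminus0$. For $F$ of class $C^2$ this says that the geodesics of $\Gamma$ solve the Euler--Lagrange equations of $F$. For {\it regular} metrics (smooth, with positive definite fundamental tensor) it is therefore the usual notion of \cite{D,BM}.

Matveev and Saberali \cite{MS} asked {\it when $F$ and $e^{\sigma(x)}F$, with $d\sigma\ne0$, are both Douglas}. The standard example is a Randers metric $\alpha+k(\sigma)\,d\sigma$. They proved that there is no other regular example in dimension two, and left the higher dimensions open. We study the question for all convex metrics in all dimensions. A slight loss of regularity already changes the answer.

\begin{example}\label{ex1}
The norm $F=|y|+(y^1)^2/|y|$ on $\R^n$ is real-analytic away from $0$. Its unit ball is strictly convex, and its fundamental tensor degenerates only on the $y^1$-axis. It is not Randers, but we shall see that $F$ and $e^{x^1}F$ are both Douglas.
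\end{example}

This norm belongs to the first of the following two families.

\begin{example}\label{ex}
Let $E$ be a Euclidean Jordan algebra of rank $r\ge0$, for instance $\R^r$ or the algebra of real symmetric $r\times r$ matrices; see \cite{FK}. List the eigenvalues $\lambda(u)=(\lambda_1,\dots,\lambda_r)$ of $u\in E$ one simple summand after another. Choose an integer $d\ge0$ and weights $b_1,\dots,b_r>0$ which are equal within each simple summand. For $\gamma\in(0,\infty)^r$ and $\eta\in\R^d$ put
$$\bar\gamma=\sum\gamma_i,\qquad d\mu=e^{-|\eta|^2/2}\prod\gamma_i^{b_i-1}\,d\gamma\,d\eta .$$
A {\it model} is one of the following triples $(V,F_0,\sigma_0)$, with $\dim V\ge2$.

{\it Type I.} Here $r\ge1$, $V=E\oplus\R^d$, $\sigma_0(u,w)=b\cdot\lambda(u)+\theta w$, and
$$F_0(u,w)=\int|\gamma\cdot\lambda(u)+\eta\cdot w|\;e^{-\bar\gamma^2/2+\theta\arctan(\eta/\bar\gamma)}\,d\mu .$$
The terms with the parameter $\theta\in\R$ are present only if $d=1$.

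{\it Type II.} Here $V=E\oplus\R^d\oplus\R$, $\sigma_0(u,w,t)=b\cdot\lambda(u)+t$, and
$$F_0(u,w,t)=\int|\gamma\cdot\lambda(u)+\eta\cdot w+t|\;e^{-\bar\gamma}\,d\mu .$$
In both cases $F_0$ is even. The function $\sigma_0$ is linear, since $b\cdot\lambda(u)$ is a combination of traces.
\end{example}

The main theorem says that this list is complete.

\begin{theorem}\label{A}
Let $F$ be a convex Finsler metric and $\sigma$ a $C^1$-function with $d\sigma\ne0$. Suppose that $F$ and $e^\sigma F$ are Douglas. Then $F=F_s+\beta$, where locally $\beta=k(\sigma)\,d\sigma$, and for every $x$ the triple $(T_xM,F_s,d_x\sigma)$ is linearly isomorphic to $(V,\mathrm{const}\cdot F_0,\sigma_0)$ for some model.

Conversely, in every model $F_0$ is a norm. If $k\in\R$ and $F=F_0+k\sigma_0$ is positive, then the metrics $F(y)$ and $e^{\sigma_0(x)}F(y)$ on $V$ are both Douglas.
\end{theorem}

One can now read off the effect of each of the customary assumptions.

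\begin{corollary}\label{B}
Under the assumptions of Theorem \ref{A}, the norm $F(x,\cdot)$ is $C^1$ away from $0$. Moreover:
\begin{itemize}
\item[(a)] Its unit ball is strictly convex if and only if the model has type I with $E=\R$, or type II with $E=0$.
\item[(b)] It is $C^\infty$ away from $0$ if and only if the model has type I with $E=\R$, $\theta=0$ and $b_1$ an odd integer, or type II with $E=0$.
\item[(c)] It is $C^2$ with positive definite fundamental tensor if and only if the model has type I with $E=\R$, $\theta=0$, $b_1=1$. In this case it is Randers.
\end{itemize}
\end{corollary}

The main theorem of \cite{MS} is the case $n=2$ of (c), and the case $n\ge3$ answers the question left open there. Equations \eqref{main} and \eqref{main1} below, and the passage from one norm to a pair of metrics, are taken from \cite{MS}. Regular $(\alpha,\beta)$-metrics in dimension $n\ge3$ were treated in \cite{CCZ}. The two-dimensional argument was applied to generalized Berwald metrics in \cite{BL}. For conformally related Berwald and Minkowski metrics see \cite{V,MT}.

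Some of the models are known from other problems. Up to a 1-form, Example \ref{ex1} is a singular square metric; Douglas metrics of this kind were studied in \cite{YZ}. Type II with $E=0$ is the support function of a Gaussian zonoid \cite{Ma}.

We use standard facts on convex functions \cite{Sch}, on center manifolds and normal forms \cite{C,Ar}, and on Jordan algebras \cite{FK,J}. The letter $C$ denotes various positive constants.

\section{Proof of Theorem \ref{A}}

The problem reduces to an equation in one tangent space, which defines a cubic vector field. Convexity forces the linearization of this field at a suitable zero to have at most one nonzero eigenvalue (\S\S\ref{sec:pos}, \ref{sec:nil}). This in turn gives the Jordan identity (\S\ref{sec:alg}).

\subsection{The equation in one tangent space}\label{sec:eq}

Write \eqref{EL} for $(F,\Gamma)$ and for $(e^\sigma F,\tilde\Gamma)$, divide the second equation by $e^\sigma$, and subtract. The result contains no $x$-derivatives of $F$, so by continuity it holds on each tangent space.

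Fix $V=T_xM$ and write $\sigma$ for the covector $d_x\sigma$. We regard $T=\Gamma-\tilde\Gamma$ as a commutative product $yz=L_yz=T(y,z)$ on $V$, and put $y^3=y\,y^2$. Denote by $\partial_Y$ the derivative along a vector field $Y(y)$. The equation is
\begin{equation}\label{main}
\partial_{y^2}\partial_zF=\sigma(z)F-\sigma(y)\,\partial_zF\qquad(z\in V).
\end{equation}
By a {\it solution} we mean a norm satisfying \eqref{main} in the sense of distributions on $V\setminus0$. Differentiating along $u\in V$ and alternating in $u,z$ gives
\begin{equation}\label{main1}
\Lambda_u\partial_zF=\Lambda_z\partial_uF,\qquad\text{where }\Lambda_u=\partial_{uy}+\sigma(u).
\end{equation}
If $F$ is a solution, so is $F(-y)$. By homogeneity, \eqref{main} is not affected by the {\it gauge change}
$$yz\longmapsto yz+\ell(y)z+\ell(z)y,\qquad \ell\in V^*.$$
From now on $F$ is a solution. Its subdifferential $\partial F$ is bounded and monotone, and $\xi(y)=F(y)$ for $\xi\in\partial F(y)$.

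\begin{lemma}\label{transport}
Let $y(t)$ be an integral curve of $Y=k_1y+k_2y^2+k_3y^3$, where the $k_i$ are smooth functions. Let $\xi(t)\in V^*$ solve
\begin{equation}\label{ode}
\begin{split}
\dot\xi(z)={}&k_2\big[\xi(y)\sigma(z)-\sigma(y)\xi(z)\big]\\
&+k_3\big[\xi(y)\sigma(yz)-\sigma(y)\xi(yz)+\xi(y^2)\sigma(z)-\sigma(y^2)\xi(z)\big].
\end{split}
\end{equation}
If $\xi(0)\in\partial F(y(0))$, then $\xi(t)\in\partial F(y(t))$ for all $t$, and $\dot\xi(\dot y)\ge0$. Conversely, a norm is a solution if along each integral curve of $Y=y^2$ some curve of subgradients satisfies \eqref{ode}.
\end{lemma}

\begin{proof}
Contract \eqref{main1} with $u=y^2$ and use \eqref{main}. This shows that the distribution $\partial_Y\partial_zF$ equals the right side of \eqref{ode} with $\xi=dF$. In flow-box coordinates this is a linear ODE. Hence, for each $t$, the resolvent of \eqref{ode} sends $dF(y(0))$ to $dF(y(t))$ for almost all $y(0)$. Now $\partial F(y)$ is the convex hull of the limits of $dF$ along any given set of full measure, so the first claim follows. The inequality is monotonicity. For the converse, differentiate the same almost everywhere identity in $t$.
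\end{proof}

Note that $\xi=\sigma$ is a constant solution of \eqref{ode}. Put $W=\ker\sigma$ and $m=\dim W$.

\begin{lemma}\label{positive}
The quadratic form $q(y)=\sigma(y^2)$ is positive definite on $W$.
\end{lemma}

\begin{proof}
For $y\in W\setminus0$ the inequality $\dot\xi(\dot y)\ge0$ reads
$$k_2^2F(y)q(y)+2k_2k_3F(y)\sigma(y^3)+k_3^2R\ge0,$$
where $R=F(y)\sigma(y\,y^3)+\xi(y^2)\sigma(y^3)-q(y)\xi(y^3)$. Thus $q\ge0$ and $F(y)\sigma(y^3)^2\le q(y)R$.

Suppose $x\ne0$ lies in the kernel of $q|_W$, that is, $xW\subset W$. Put $w=x^2$ and $y=x+\e w$. As $\e\to0$, we have $R\to0$, $q(y)=\e^2q(w)$ and $\sigma(y^3)=\e q(w)+O(\e^2)$. Hence $q(w)=0$. So, for a suitable $k_1$, the field $y^2+k_1y$ is tangent to a sphere in the kernel. Along its orbits $\dot\xi=F(y)\sigma$, which contradicts the boundedness of $\partial F$.
\end{proof}

We write $q(v)=|v|^2=\langle v,v\rangle$ on $W$, and identify $W^*$ with $W$ when convenient. Let $S\subset W$ be the unit sphere. Choose $k_1$ so that
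$$U=y^3-\frac{\sigma(y^3)}{\sigma(y^2)}\,y^2+k_1y$$
is tangent to $S$. Along an orbit $x(s)\in S$ of $U$, the restriction $p=\xi|_W$ satisfies
\begin{equation}\label{equator}
\dot p=\langle p,x\rangle x-p .
\end{equation}

\begin{lemma}\label{lip}
Any two bounded solutions of \eqref{equator} along one orbit are proportional. The norm $F$ is differentiable at the points of $S$, and $P(x)=d_xF|_W$ satisfies $|x-x'|\le C|P(x)-P(x')|$ on $S$.
\end{lemma}

\begin{proof}
The right side of \eqref{equator} is minus the orthogonal projection of $p$ to $x^\perp$. So two solutions satisfy $\frac d{ds}|p\wedge p'|^2\le-2|p\wedge p'|^2$. If they are bounded as $s\to-\infty$, then $p\wedge p'=0$.

Two subgradients at $x\in S$ have the same value $F(x)$ on $x$. Therefore they agree on $W$ and differ by $k\sigma$. Transport them along $y^2$ to a point $y\notin W$. They still differ by $k\sigma$ and have the same value on $y$, so $k=0$.

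Let $\Delta x$ and $\Delta p$ be the differences of $x$ and of $P(x)$ along two orbits. Since $\langle F(x')x'-F(x)x,\,x'-x\rangle=\frac12(F(x)+F(x'))|x'-x|^2$, we have
$$\tfrac d{ds}\langle\Delta p,\Delta x\rangle\ge(\min\nolimits_SF)\,|\Delta x|^2-C|\Delta p||\Delta x| .$$
Suppose $\Delta x\ne0$ and $|\Delta p|\le\e|\Delta x|$ at $s=0$. Then $|\Delta p|\le C\sqrt\e\,|\Delta x|$ on $[-\sqrt\e,0]$. For small $\e$, integration gives $\langle\Delta p,\Delta x\rangle\le(\e-\sqrt\e/C)|\Delta x(0)|^2<0$ at $s=-\sqrt\e$. This contradicts monotonicity.
\end{proof}

\subsection{The flow in the affine chart}

On the hyperplane $\A=\{\sigma=1\}$ consider the function $f=F|_\A$ and the vector field
$$X(y)=\sigma(y^2)y-y^2,$$
with flow $\phi_t$. The field $X$ is gauge invariant and determines the product up to gauge. Whichever origin is used to identify $\A$ with $W$,
\begin{equation}\label{cubic}
X(v)=|v|^2v+\text{terms of degree at most }2 .
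\end{equation}
In particular, backward orbits are complete and bounded. By Lemma \ref{transport}, subgradients of $f$ satisfy $\dot p=p$, and $f$ does not decrease along the flow. Let $N$ be the compact convex set on which $f$ is minimal.

If the forward orbit of $v$ is bounded, then $\dot p=p$ forces $\partial f(v)=\{0\}$. On the sphere of rays in $V$, the field $y^2$ is transversal to $W$ by Lemma \ref{positive}. So every other orbit reaches a ray $\R_+x$, $x\in S$, after a finite time $\tau$. The map $v\mapsto(\tau,x)$ is a diffeomorphism from the set of these points onto $(0,\infty)\times S$, and
\begin{equation}\label{df}
df(v)=e^{-\tau}P(x)\ne0 .
\end{equation}
We draw three conclusions.
\begin{itemize}
\item $N$ is the set of points with bounded forward orbit. It is invariant, contains all zeros of $X$, and depends only on $X$.
\item $F$ is $C^1$ on $V\setminus0$ (for $\sigma<0$ use $F(-y)$), and $dF(\pm c)=\pm F(\pm c)\sigma$ for $c\in N$. By Lemma \ref{transport}, the restriction of $F$ to a subalgebra is again a solution.
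\item $df$ maps $\A\setminus N$ bijectively onto the punctured open unit ball of the norm dual to $F|_W$. By Lemma \ref{lip}, the inverse $v(p)$ is locally Lipschitz. It is the gradient of the Legendre transform $H$ of $f$.
\end{itemize}
Put $v_t(p)=v(e^tp)=\phi_t(v(p))$. By monotonicity, the limit points of $v_t(p)$ as $t\to-\infty$ lie in the face $N_p$ on which $p|_N$ is maximal. Hence the exposed points of $N$ are zeros of $X$, and $N$ is the convex hull of the zeros.

Let $A=DX$, and let $A'$ be the derivative of $A$ along $X$. Explicitly,
\begin{equation}\label{Aformula}
A(y)w=\sigma(y^2)w+2\sigma(yw)y-2yw\qquad(w\in W).
\end{equation}
Call the point $v(p)$ {\it nondegenerate} if $Dv(p)$ exists and is invertible. Since $v(p)$ is locally Lipschitz, almost all points of $\A\setminus N$ are nondegenerate, and the corresponding $p$ have positive measure in every open set. For such $p$ the matrix $G_t=Dv_t(p)$ is symmetric and positive definite, and
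\begin{equation}\label{G}
\dot G_t=AG_t,\qquad \ddot G_t=(A'+A^2)G_t .
\end{equation}
So $A$ and $A'$ at $v_t(p)$ are self-adjoint for the scalar product $G_t^{-1}$.

\begin{lemma}\label{real}
On the closure of $\A\setminus N$, every operator obtained from $\id,A,A'$ by linear combinations and squaring has real spectrum. At an exposed point of $N$, the spectrum of $A$ lies in $[0,\infty)$.
\end{lemma}

\begin{proof}
The first claim holds at nondegenerate points, hence by continuity.

The maps $v_t$, $t\le0$, are locally uniformly bounded. By the divergence theorem and Fatou's lemma, $\liminf_{t\to-\infty}\tr G_t<\infty$ for almost all $p$. Also $N_p$ is a point for almost all $p$. So a dense set of $p$ has both properties and has $v(p)$ nondegenerate. For these $p$, a negative eigenvalue of $A(N_p)$ would make $G_t$ grow exponentially as $t\to-\infty$, by \eqref{G}. Every exposed point is a limit of such points $N_p$.
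\end{proof}

\subsection{The key lemma and the proof of Theorem \ref{A}}

We equip the models with the products
\begin{equation}\label{products}
\text{I: }\ (u,w)^2=(u^2+|w|^21_E,\,0),\qquad
\text{II: }\ (u,w,t)^2=(u^2,\,0,\,|w|^2).
\end{equation}

\begin{lemma}\label{key}
Equation \eqref{main} has a solution if and only if, up to isomorphism and gauge, the product is one of \eqref{products} and $\sigma=\sigma_0$. In this case the solutions are the positive functions $k_1F_0+k_2\sigma_0$ with constants $k_1>0$ and $k_2$.
\end{lemma}

Theorem \ref{A} follows. Indeed, the lemma describes the even part $F_s$ of $F$ and shows that the odd part is $\beta=k_2(x)\,d\sigma$. Equation \eqref{EL} is linear and invariant under $y\mapsto-y$, so $\beta$ satisfies it. This means $d\beta=0$, so locally $k_2$ is a function of $\sigma$. For the converse, take $\Gamma=0$ and $\tilde\Gamma=-T$.

\medskip
{\bf The models are solutions.} First let $E=\R^r$. Then $F_0(y)=\int|\xi(y)|\rho\,d\gamma\,d\eta$, where the covector $\xi=\xi(\gamma,\eta)$ and the density $\rho$ are read off from Example \ref{ex}. For $y\in V$ with components $u,w$, define a vector field in the variables $(\gamma,\eta)$ by
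$$D_y=\sum u_i\gamma_i\partial_{\gamma_i}+\bar\gamma\,w\cdot\partial_\eta\ \ \text{(type I)},\qquad
D_y=\sum u_i\gamma_i\partial_{\gamma_i}+w\cdot\partial_\eta\ \ \text{(type II)}.$$
Direct differentiation gives
$$D_y\,\xi(z)=\xi(yz),\qquad \operatorname{div}(\rho D_y)=(\sigma_0(y)-k\,\xi(y))\rho,$$
where $k=\bar\gamma+\theta\eta/(\bar\gamma^2+\eta^2)$ in type I and $k=1$ in type II.

Put $g(s)=\sqrt{s^2+\e^2}$. Integrate $D_y[\xi(z)g'(\xi(y))]-D_z[g(\xi(y))]$ against $\rho$ by parts. There are no boundary terms, since $b_i>0$. With $g,g',g''$ evaluated at $\xi(y)$, we obtain
$$\int\xi(y^2)\xi(z)g''\rho=\sigma_0(z)\int g\rho-\sigma_0(y)\int\xi(z)g'\rho+\int k\,\xi(z)\big(\xi(y)g'-g\big)\rho .$$
The last term is $O(\e)$, so the limit $\e\to0$ is \eqref{main}.

For general $E$ we use the usual argument for spectral functions; cf.\ \cite{Ba}. Given a Jordan frame $c_1,\dots,c_r$, let $\Pi:V\to V$ replace $u$ by $\sum\tr(uc_i)c_i$. Then $\sigma_0\circ\Pi=\sigma_0$, and $\Pi V$ is a subalgebra of the kind just treated. In each simple summand, the numbers $\tr(uc_i)$ arise from the eigenvalues of $u$ by the doubly stochastic matrix $\tr(c_ic_j')$, where $(c_j')$ is a frame of $u$. Hence $F_0\circ\Pi\le F_0$, with equality on $\Pi V$. So $F_0$ is the maximum of the convex functions $F_0\circ\Pi$, and is a norm. Each integral curve of $y^2$ lies in some $\Pi V$. Along it, $d(F_0\circ\Pi)$ is a subgradient of $F_0$ satisfying \eqref{ode}. By Lemma \ref{transport}, $F_0$ is a solution.

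\medskip
{\bf Uniqueness.} Let $F$ be another solution. By Lemma \ref{lip}, at each $x\in S$ we have $dF=k_1\,dF_0+k_2\sigma$ with $k_1>0$. Since \eqref{ode} is linear, $F=k_1F_0+k_2\sigma$ on the rays through the orbit of $y^2$ starting at $x$. These rays accumulate on the cones over both $N$ and $-N$. The functions $F$ and $F_0$ are constant on $N$ and on $-N$, and these values determine $k_1,k_2$. So $k_1,k_2$ do not depend on $x$. The orbits and the two cones cover all rays, so $F=k_1F_0+k_2\sigma$ everywhere.

\medskip
It remains to show that the existence of a solution forces \eqref{products}.

\subsection{Zeros with a positive eigenvalue}\label{sec:pos}

Call a zero $c$ of $X$ {\it expanding} if the spectrum of $A(c)$ lies in $[0,\infty)$ and the unstable manifold $\mathcal U$ of $c$ is not contained in $N$.

\begin{lemma}\label{dichotomy}
Either $X$ has an expanding zero, or $N=\{c\}$ and $A(c)$ is nilpotent.
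\end{lemma}

\begin{proof}
If $N$ is a point, use Lemma \ref{real}. Otherwise, restrict $X$ to the affine hull of $N$. Its divergence there is $(\dim N+2)|v|^2$ plus an affine function. The integral of the divergence over $N$ is zero, because $N$ is invariant. So its maximum on $N$ is positive.

Take a maximum point $c$ as the origin. Then $|v|^2\le\ell(v)$ on $N$ for some linear $\ell$. Thus $c$ is exposed, and $A(c)$ has nonnegative spectrum with a positive eigenvalue. Every zero $v$ satisfies $|A(c)v|\le C|v|^2\le C\ell(v)$. By convexity, $|A(c)v|\le C\ell(v)$ on all of $N$. If $\mathcal U\subset N$, this inequality holds for $\pm v$ whenever $v\in T_c\mathcal U$, which is impossible.
\end{proof}

In the rest of this subsection $c$ is an expanding zero, taken as the origin. Write $W=W^0\oplus W^+$ for the sums of generalized eigenspaces of $A(c)$ with zero and with positive eigenvalues. Put $\mathcal K=df(\mathcal U\setminus N)$.

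\begin{lemma}\label{center}
The zeros of $X$ near $c$ form an analytic manifold $\Sigma$ with $T_c\Sigma=W^0$. For every $p_0\in\mathcal K$, the function $p_0|_\Sigma$ has a nondegenerate maximum at $c$. The set $\mathcal K$ is open in the annihilator of $W^0$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a $C^3$ center manifold. Fix $p_0\in\mathcal K$ and $K\ge2$, and let $\delta\to0$. Near $c$, backward orbits approach $\mathcal C$ at a fixed exponential rate, while they separate from each other at an arbitrarily small exponential rate. Also $v_t(p_0)\to c$ exponentially. So, if $\tau$ is a large fixed multiple of $\log(1/\delta)$, then for $|p-p_0|\le\delta$ and $t\in[-\tau-1,-\tau]$ there are points $w_t(p)\in\mathcal C$ with
$$|v_t(p)-w_t(p)|=O(\delta^K),\qquad |w_t(p)|=O(\delta^{3/4}),\qquad |w_t(p_0)|=O(\delta^K).$$
Forward orbits in $\mathcal C$ also leave $c$ at an arbitrarily small exponential rate. Since $df$ is bounded and grows like $e^t$, we get $|df(w)|=O(|w|^j)$ on $\mathcal C$ for every $j$. The monotonicity inequality $(e^tp-df(w))(v_t(p)-w)\ge0$ now gives
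\begin{equation}\label{almostmax}
p(w)\le p(w_t(p))+O(\delta^K)\qquad\text{for }w\in\mathcal C,\ |w|\le\delta^{1/2}.
\end{equation}

For $p=p_0$ the right side is $O(\delta^K)$. So $c$ is a critical point of $p_0|_{\mathcal C}$ with nonpositive Hessian. It also follows that $p(w_t(p))\le O(\delta^{7/4})$ for all our $p$. Suppose the Hessian vanishes on a unit vector $u$. Take $p=p_0+\delta\langle u,\cdot\rangle$ and the point $w\in\mathcal C$ over $\delta^{2/3}u$. Then $p(w)=\delta^{5/3}(1+o(1))$, contradicting \eqref{almostmax}. So the Hessian is negative definite.

Consequently, for $p$ near $p_0$, the function $p|_{\mathcal C}$ has a unique critical point $c(p)$ near $c$. It is a nondegenerate maximum, and $p\mapsto c(p)$ is a submersion. By \eqref{almostmax}, $v_t(p)$ stays within $O(\delta^{K/2})$ of $c(p)$ for a unit of time. Thus $X(c(p))=O(\delta^{K/2})$. Since $K$ is arbitrary, $X|_{\mathcal C}$ vanishes to infinite order at $c$.

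Let $\Sigma$ be the analytic graph over $W^0$ on which the $W^+$-component of $X$ vanishes. It agrees with $\mathcal C$ to infinite order. So the analytic map $X|_\Sigma$ vanishes to infinite order, and hence identically. We may therefore take $\mathcal C=\Sigma$.

For $p$ near $p_0$, the orbit $v_t(p)$ converges to a point of $\Sigma$ near $c$. This point maximizes $p$ on $N\supset\Sigma$, so it is $c(p)$. Hence $v(p)\in\mathcal U$ exactly when $p|_{W^0}=0$.
\end{proof}

\begin{lemma}\label{single}
After shrinking $\Sigma$, there is a constant $a>0$ such that, for all $c'\in\Sigma$, the operator $A(c')$ vanishes on $T_{c'}\Sigma$ and induces $a\cdot\id$ on $W/T_{c'}\Sigma$.
\end{lemma}

\begin{proof}
Let $a_1<\dots<a_k$ be the positive eigenvalues of $A(c)$, with generalized eigenspaces $W_i$. Use the projection $x=(x_1,\dots,x_k)$ to $W^+=\bigoplus W_i$ as a coordinate on $\mathcal U$ near $c$. Write $p=(p_1,\dots,p_k)$ for $p\in\mathcal K\subset(W^+)^*$. The locally Lipschitz map $x(p)$ is the gradient of $H|_{\mathcal K}$. So its derivative is symmetric, and it is positive definite for almost all points of $\mathcal U\setminus N$ near $c$.

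{\it Step 1: separation of variables.} By the Poincar\'e--Dulac theorem there is an analytic substitution $x=Q(z)=z+O(|z|^2)$ after which
$$\dot z_i=A(c)z_i+R_i(z_1,\dots,z_{i-1}).$$
Here $R_i$ is a polynomial of weight $a_i$, where $z_j$ has weight $a_j$. Let $Q^\alpha$ be the part of $Q$ of weight $\alpha$. After a weight-preserving substitution we may assume $Q^{a_i}_i=z_i$. For $j\ne i$, the component $Q^{a_i}_j$ depends only on $z_1,\dots,z_{i-1}$.

As $t\to-\infty$, the symmetric matrix $\partial_p\,x(e^tp)$ has an expansion in exponentials $e^{\alpha t}$ with coefficients polynomial in $t$. The constant term of such a coefficient is $\partial_p\,Q^\alpha(z(p))$, which is therefore symmetric. Thus, almost everywhere,
$$\frac{\partial z_i}{\partial p_j}=\Big(\frac{\partial Q^{a_i}_j}{\partial p_i}\Big)^{\!\top}.$$
By induction on $i$, the right side vanishes for $j\ne i$. So, locally, $z_i$ is an injective function of $p_i$ alone, and $Z_i=\partial z_i/\partial p_i$ is symmetric. Then $\dot z_i$ also depends only on $p_i$, whence $R_i=0$.

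Take $p$ at which $\partial x/\partial p$ is positive definite. The $i$-th diagonal block of $\partial_p\,x(e^tp)$ is positive definite and equals $(\id+o(1))e^{tA(c)}Z_i$. The segment joining it to the symmetric matrix $e^{tA(c)}Z_i$ consists of invertible matrices. So $e^{tA(c)}Z_i$ is positive definite for $t\ll0$. Its $t$-derivative is symmetric, so $A(c)|_{W_i}$ is diagonalizable and equals $a_i\cdot\id$.

{\it Step 2: $k=1$.} Work in a product of small balls in the coordinates $z_i$. The covector $p=df$ is continuous and vanishes on $N$. On a slice $z_i=\mathrm{const}$, the set where $p_i$ takes a given nonzero value is closed, and it is open by Step 1. Hence $p_i=\psi_i(z_i)$ on the whole product. Since $\dot p=p$, the map $\psi_i$ is homogeneous of degree $1/a_i$.

Suppose $k\ge2$. Some $\psi_j(z_j)$ is nonzero, and the corresponding slice misses $N$. Off $N$, $z$ is a locally Lipschitz function of $p$. So for $i\ne j$ the map $\psi_i$ is injective, and $|z_i|\le C|\psi_i(z_i)|$ near $0$. Exchanging the roles of the indices gives the same for $i=j$. Thus all $a_i\ge1$. Moreover, by invariance of domain, $\mathcal K$ contains a pair $\pm p$. By Lemma \ref{center} this forces $W^0=0$.

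The symmetry of $\partial x/\partial p$ says that, for $i\ne j$,
$$\frac{\partial Q_i}{\partial z_j}Z_j=\Big(\frac{\partial Q_j}{\partial z_i}Z_i\Big)^{\!\top}.$$
Here $Z_i$ is invertible almost everywhere and is homogeneous in $z_i$ of degree $1-1/a_i\in[0,1)$. Along almost every ray $sz$, the two sides are power series in $s$ multiplied by $s^{1-1/a_j}$ and by $s^{1-1/a_i}$. These exponents do not differ by an integer, so both sides vanish. Hence $x_i$ depends only on $z_i$, and the component $X_i$ depends only on $x_i$. This contradicts \eqref{cubic}.

{\it Step 3: the eigenvalue is constant.} The points $c(p)$ from the previous proof fill a neighborhood of $c$ in $\Sigma$. They are expanding, by Lemma \ref{real} and continuity. So each has a single positive eigenvalue $a(p)$, which is semisimple. Uniformly for $p$ near $p_0$,
$$v_t(p)-c(p)=e^{a(p)t}\big(z(p)+o(1)\big)\qquad(t\to-\infty),$$
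with $z(p)$ continuous. On $\mathcal K$ we have $a_1z=Z_1p$, so we can choose $p_0$ with $p_0(z(p_0))>0$. Consider
$$g_t(p)=e^{-t}\big(H(e^tp)-H(0)\big)-p(c(p))=\int_{-\infty}^te^{s-t}\,p\big(v_s(p)-c(p)\big)\,ds .$$
Near $p_0$, this function is comparable to $e^{a(p)t}$, and its gradient is $v_t(p)-c(p)$. So the gradient of $\log g_t$ stays bounded. Therefore $a(p)=\lim t^{-1}\log g_t(p)$ is constant.
\end{proof}

\subsection{The nilpotent case}\label{sec:nil}

\begin{lemma}\label{nil}
If $N=\{c\}$ and $A_0=A(c)$ is nilpotent, then $A_0=0$.
\end{lemma}

\begin{proof}
Take $c$ as the origin and write $X=A_0v+B(v)+|v|^2v$, where $B(v)=B(v,v)$ is quadratic. We first find an invariant line, and then show that its points are nondegenerate.

{\it Step 1: there is $x\in S$ with $A_0x=B(x)=0$.} By Lemma \ref{real}, $\tr A(v)^2\ge0$ everywhere, with equality at $0$. So the eigenvalues of $A(v)$ are $O(|v|)$ near $0$. Consider an orbit segment of duration $\tau$ in a small ball $|v|\le R$, and any points $v_1,\dots,v_k$ on it. We claim that
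\begin{equation}\label{traces}
|\tr A(v_1)\cdots A(v_k)|\le m\,\big(CR\,e^{CR\tau}\big)^k .
\end{equation}
On a nondegenerate orbit, each $A$ has norm at most $CR$ for the corresponding scalar product $G_t^{-1}$. By \eqref{G}, these scalar products differ by factors at most $e^{CR\tau}$. This proves \eqref{traces} for such orbits, and the general case follows by continuity.

The convex bodies $\Omega_j=\{f\le f(c)+1/j\}$ are backward invariant and shrink to $0$. By John's theorem there are linear maps $g_j$ such that $g_j^{-1}\Omega_j$ contains some unit ball and lies in $\{|v|\le2m\}$. Then $R_j=\|g_j\|\to0$. Let $\nu_j$ be the norm of the polynomial field $X_j=g_j^{-1}X\circ g_j$. We claim that $\nu_j=O(R_j)$.

If not, pass to a subsequence along which $R_j/\nu_j\to0$, $X_j/\nu_j\to Y\ne0$, and $g_j^{-1}\Omega_j$ tends to a convex body $\Omega$. This body is backward invariant under $Y$. By \eqref{traces}, all products of values of $DY$ along a backward orbit in $\Omega$ have trace zero. So these values generate a nilpotent algebra, and they are strictly triangular in a common basis. The equation $\ddot v=DY\,\dot v$ now shows that the first coordinate of $\dot v$ is constant. It is zero because the orbit is bounded. The same argument then applies to the second coordinate, and so on. Thus $Y=0$ on $\Omega$, a contradiction.

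The claim gives $A_0g_j=g_j\,O(R_j)$ and $B(g_ju)=g_j\,O(R_j)$ for fixed $u$. Let $W'\ne0$ be the image of a limit of $g_j/R_j$. Dividing by $R_j$ and $R_j^2$ respectively, we get $A_0W'=0$ and $B(W')\subset W'$.

There is a unit vector $x\in W'$ with $B(x)=kx$. Otherwise $\dim W'\ge2$, and $B/|B|$ is an even self-map of a sphere homotopic to the identity, whereas even maps have even degree. Now $X(sx)=(ks^2+s^3)x$ has no zero with $s\ne0$, so $k=0$.

{\it Step 2: the points $sx$, $s>0$, are nondegenerate.} Choose the gauge in which $(tc+v)^2=|v|^2c-B(v)-tA_0v$. On $S$ we then have
$$U(v)\equiv-\tfrac12A_0v+B(v,B(v))-\langle v,B(v)\rangle B(v)\pmod v .$$
So $U(x)=0$. Let $\bar A_0$ and $\bar B$ be the operators induced on $W/\R x\cong T_xS$ by $A_0$ and $2B(x,\cdot)$. Then $DU(x)=\frac12(\bar B^2-\bar A_0)$.

At $sx$, the operators $A$ and $A'$ induce $\bar A_0+s\bar B+s^2$ and $s^3(\bar B+2s)$. By Lemma \ref{real}, $\bar B$ and all the operators $\bar B^2+k\bar A_0$, $k\in\R$, have real spectrum. The function $\tr(\bar B^2+k\bar A_0)^2$ is nonnegative and affine in $k$, hence constant. So the eigenvalues are bounded in $k$. The characteristic polynomial depends polynomially on $k$, so it is independent of $k$. Thus $DU(x)$ has the same spectrum as $\frac12\bar B^2$, which is nonnegative.

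It follows that the flow $\chi_s$ of $U$ satisfies $|\chi_sx'-x|\le Ce^{|s|/2}|x'-x|$ for all $s\le0$ and $x'\in S$. By \eqref{equator},
$$P(x')=\int_{-\infty}^0e^sF(\chi_sx')\,\chi_sx'\,ds .$$
Hence $P(x)=F(x)x$, and $P$ is differentiable at $x$ by dominated convergence. By \eqref{df}, $df$ is differentiable at $sx$. Its derivative is invertible because its inverse is Lipschitz.

{\it Step 3.} At $sx$, the operators $A$ and $A'$ are now self-adjoint for one scalar product. So $\bar A_0$ is self-adjoint and nilpotent, that is, $A_0W\subset\R x$.

Let $p=df(sx)$, so that $\ker p=x^\perp$. We have $X=G_0p$ and $AX=3s^2X$. Hence $A^\top p=G_0^{-1}AG_0p=3s^2p$. So $A(sx)$ preserves $x^\perp$, and so does its limit $A_0$. Therefore $A_0$ vanishes on $x^\perp$ as well as on $x$.
\end{proof}

\subsection{End of the proof of Lemma \ref{key}}\label{sec:alg}

\begin{lemma}\label{symmetry}
Let $e\in N$, and suppose that $L_e$ commutes with $L_u$ and $L_z$. Put $K=[L_u,L_z]$. Then the group $\exp(sK)$ preserves $e$, $\sigma$, $F$, $X$ and the scalar product on $W$.
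\end{lemma}

\begin{proof}
We have $Ke=L_e(uz-zu)=0$. Since $\Lambda_e$ commutes with $\Lambda_u$ and $\Lambda_z$, equation \eqref{main1} shows that
$$\Lambda_u\Lambda_z\partial_eF=\Lambda_u\Lambda_e\partial_zF=\Lambda_e\Lambda_u\partial_zF$$
is symmetric in $u,z$. As $[\Lambda_u,\Lambda_z]=-\partial_{Ky}$, we get $\partial_e\partial_{Ky}F=0$. So $d_{y+se}F(Ky)$ does not depend on $s$ when $y\notin\R e$. Letting $s\to\pm\infty$ gives
$$d_yF(Ky)=F(e)\,\sigma(Ky)=-F(-e)\,\sigma(Ky).$$
Since $F(e)+F(-e)>0$, all three expressions vanish. Finally, $F$ and $\sigma$ determine $X$ by $\phi_t(v(p))=v(e^tp)$, and $X$ determines the scalar product by \eqref{cubic}.
\end{proof}

\begin{lemma}\label{radial}
If $L_e$ is a multiple of the identity for some $e\in\A$, then $V$ is a Jordan algebra, and the form $\sigma(yz)$ is associative.
\end{lemma}

\begin{proof}
The point $e$ is a zero of $X$, and Lemma \ref{symmetry} applies to all $u,z$. The relation $\sigma\circ[L_u,L_z]=0$ is associativity of the form.

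The condition on $L_e$ fixes the gauge, so $\exp(sK)$ preserves the product. Differentiating the invariant function $\sigma(y^3)$ gives $\sigma(y^2\cdot[L_u,L_z]y)=0$. By associativity this reads $\sigma(u\cdot[L_{y^2},L_y]z)=0$. The vector $[L_{y^2},L_y]z$ thus lies in $W$ and is orthogonal to $W$. So it is zero, which is the Jordan identity.
\end{proof}

\begin{lemma}\label{jordan}
There are a unital Jordan algebra $J$ and a linear surjection $\pi:J\to V$ with kernel $\R1$ such that $\pi(y^2)\equiv(\pi y)^2\pmod{\pi y}$, and the form $\langle y,z\rangle=\sigma(\pi(yz))$ is associative.
\end{lemma}

\begin{proof}
Suppose first that $A(c)$ is scalar at some zero $c$. By \eqref{Aformula}, $L_c$ is then scalar in a suitable gauge. By Lemma \ref{radial} we can take for $J$ the algebra $V$ with a unit adjoined.

Otherwise, by Lemmas \ref{dichotomy}--\ref{nil}, we have a connected manifold of zeros $\Sigma$ as in Lemma \ref{single}, of dimension $l\ge1$.

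{\it Step 1: an ideal.} For $c\in\Sigma$ write $c^2=h(c)c$. By \eqref{Aformula}, $A(c)=h(c)-2L_c$ on $V/\R c\cong W$. Hence
$$\tr L_c=(1+\tfrac m2)h(c)-\tfrac12(m-l)a .$$
So $h$ is the restriction of a linear function, and a gauge change makes $h=a$. Then $cV\subset\R c+T_c\Sigma$. Differentiating $c^2=ac$ gives $cw=\frac a2w$ for $w\in T_c\Sigma$. Thus $L_c$ is diagonalizable: it equals $a$ on $\R c$, $a/2$ on $T_c\Sigma$, and $0$ on a complement.

The span $I$ of $\Sigma$ is an ideal of $V$. Let $\mathcal P$ be the ideal of polynomials on $I$ which vanish on the cone over $\Sigma$, and let $Z$ be its real zero set. On $Z$ we have $y^2=a\sigma(y)y$. So $Z\cap W=0$, and $Z\cap\A\subset N$ is compact. Let $\mathfrak g$ be the Lie algebra of linear vector fields on $I$ preserving $\mathcal P$. It contains $L_y|_I$ for every $y\in V$.

If $D\in\mathfrak g$ and $D^2=0$, then $D=0$. Indeed, for $y\in Z$, the closed cone $Z$ contains all $y+sDy$, hence the span of $y$ and $Dy$. A plane would meet $W$ nontrivially. So $Dy$ is proportional to $y$, and thus zero.

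{\it Step 2: the ideal has a unit.} The idea of this step comes from the theory of prolongations of Hwang and Mok \cite{HM}. For $c\in\Sigma$, let $\iota$ be the involution of $I$ equal to $-1$ on $T_c\Sigma$ and to $1$ on the other eigenspaces of $L_c$. It belongs to the complex one-parameter group generated by $L_c$, so it preserves $\mathcal P$. It also preserves $\sigma$.

Put $T'(y,z)=yz-\iota(\iota y\cdot\iota z)$. Then $T'(z,\cdot)\in\mathfrak g$ for $z\in I$, and $T'(y,y)=0$ on $Z$. Differentiating the latter relation along $T'(z,\cdot)$ gives $T'(y,T'(y,z))=0$ for $y\in Z$. By Step 1, $T'=0$. So $\iota$ is an automorphism of $I$.

Put $W_I=W\cap I$. By Lemma \ref{positive} there is a unique $e\in I\cap\A$ with $\sigma(eW_I)=0$. It is fixed by $\iota$, so $ce\in\R c$. This holds for all $c$ in the connected spanning set $\Sigma$. Hence $L_e|_I=\kappa\cdot\id$. Since $e$ is an affine combination of points of $\Sigma$, we have $\tr L_e|_I=a(1+l/2)$, so $\kappa>0$.

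{\it Step 3: the complement.} Let $W_0$ be the orthogonal complement of $W_I$ in $W$. A gauge change with $\ell|_I=0$ achieves $\sigma(eW_0)=0$ and keeps the properties above.

For $w\in W_0$, the group $\exp(sL_w|_I)$ preserves $\sigma|_I$, hence the compact spanning set $Z\cap\A$. So $L_w|_I$ is semisimple with imaginary spectrum. On the other hand, by \eqref{Aformula}, $A(e+sw)$ preserves $W_I$ and acts on it as a scalar minus $2sL_w$. For large $s$ its spectrum is real by Lemma \ref{real}. Since $L_wI\subset W_I$, we conclude that $W_0I=0$.

Now $L_e$ commutes with $L_u$ for all $u\in I$. So Lemma \ref{symmetry} applies to all $K=[L_u,L_z]$ with $u,z\in I$. These operators are skew on $W$ and vanish on $V_0=\R e\oplus W_0$. For $c\in\Sigma$ and $w\in T_c\Sigma$,
$$[L_c,L_w](c-e)=[L_c,L_w]c=-\tfrac{a^2}4\,w .$$
So their images on $W$ span $W_I$, and their common kernel is exactly $V_0$. Therefore $X$ is tangent to $V_0\cap\A$, that is, $V_0$ is a subalgebra.

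Give $V_0$ the gauge-equivalent product $yz-\kappa\sigma(y)z-\kappa\sigma(z)y$. It has the unit $-e/\kappa$ and is unchanged on $W_0\times W_0$. By Lemma \ref{radial}, $I$ and $V_0$ are Jordan algebras with associative forms $\sigma(yz)$; this is trivial for $V_0$ if $W_0=0$. Take $J=I\oplus V_0$ and $\pi(u,y)=u+y$. The kernel of $\pi$ is spanned by the unit $(e,-e)/\kappa$. The required congruence is an equality on $I\oplus W_0$, and it persists when a multiple of the unit is added.
\end{proof}

It remains to determine $J$. We write $\sigma$ for $\sigma\circ\pi$. The unit is a null vector, and $1^\perp/\R1=W$ is positive definite. So the form on $J$ is nondegenerate with exactly one negative square.

Write $1$ as a sum of orthogonal primitive idempotents. Since $\sigma(1)=0$, one of them, $c$, has $\langle c,c\rangle=\sigma(c)\le0$. Its Peirce decomposition $J=J_1\oplus J_{1/2}\oplus J_0$ is orthogonal, and the negative square belongs to $J_1$. So $J_{1/2}$ is positive definite, and $E=J_0$ is a Euclidean Jordan algebra. An associative scalar product on a simple Euclidean Jordan algebra is a positive multiple of the trace form \cite[\S III.4]{FK}. Hence $\sigma(u)=b\cdot\lambda(u)$ on $E$, with weights as in Example \ref{ex}.

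We claim that $J_{1/2}=0$. Let $0\ne w\in J_{1/2}$, and write $w^2=u_1+u_0$ with $u_i\in J_i$. Odd powers of $w$ lie in $J_{1/2}$, so for $k\ge1$
$$\sigma(u_1^k)=\langle w^{2k},c\rangle=\langle w^{2k-1},wc\rangle=\tfrac12\sigma(w^{2k})=\sigma(u_0^k).$$
In particular $u_0\ne0$, so $u_0$ is not nilpotent. There is therefore a polynomial $Q$ without constant term such that $Q(w^2)$ is an idempotent and $Q(u_0)\ne0$. Then $\sigma(Q(u_1))=\sigma(Q(u_0))>0$. But $Q(u_1)$ is $0$ or $c$ by primitivity, a contradiction. Thus $J=J_1\oplus E$ as algebras.

By primitivity, the minimal polynomial of $y\in J_1$ is a power of an irreducible real polynomial. Denote its roots by $\alpha(y)\pm i\omega(y)$. In a unital Jordan algebra, the eigenvalues of $L_y$ are half-sums of roots of the minimal polynomial, and the form $\tr L_{yz}$ is associative \cite{J,FK}. Hence $\alpha(y)=\tr(L_y|_{J_1})/\dim J_1$ is linear, and the form $\alpha(yz)$ is associative.

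On $J'=\ker\alpha$ we have $\alpha(y^2)=-\omega(y)^2\le0$. So the kernel $\mathcal R$ of the form $\alpha(yz)$ is an ideal consisting exactly of the nilpotent elements. All other elements of $J_1$ are invertible. We identify $V$ with $E\oplus J'$ by $\pi$, and distinguish two cases.

{\it Case $\mathcal R=0$.} For $w\in J'$, the element $w^2+\omega(w)^2c$ is nilpotent, hence zero. So $\omega$ is a Euclidean norm on $J'\cong\R^d$, and $\pi(w^2)=\omega(w)^21_E$. For $\omega$-orthogonal $w,w'$, associativity gives $0=\sigma(w(ww'))=-\omega(w)^2\sigma(w')$. Thus $\sigma|_{J'}=0$ unless $d=1$. Also $E\ne0$ by Lemma \ref{positive}. This is type I.

{\it Case $\mathcal R\ne0$.} The $\langle\,,\rangle$-orthogonal complement of $\mathcal R$ in $J_1$ is a proper nonzero ideal, so it lies in $\mathcal R$. Being isotropic, it is a line $\R z$. Hence $\mathcal R=J'$ and $z\mathcal R=0$. Since $c\notin\mathcal R$, we can normalize $\sigma(z)=\langle z,c\rangle=1$. For $y\in\mathcal R$, the operator $L_y$ is nilpotent and self-adjoint on the Euclidean space $\mathcal R/\R z$, so it vanishes there. Therefore $y^2=\langle y,y\rangle z$. With $\R^d=\mathcal R\cap\ker\sigma$, this is type II.

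This completes the proofs of Lemma \ref{key} and Theorem \ref{A}. \qed

\section{Smooth and strictly convex metrics, and conclusion}

{\bf Proof of Corollary \ref{B}.} We have already shown that solutions are $C^1$.

Suppose the model has type I with $r\ge2$, or type II with $r\ge1$. Consider the two-dimensional subalgebra spanned by two orthogonal idempotents of $E$ in the first case, and by an idempotent and $(0,0,1)$ in the second. On the corresponding line in $\A$, the field $X$ is a cubic with at least two distinct real roots. One of the two extreme roots is simple; take it as the origin, and put $a=X'(0)>0$. Between the roots $f$ is constant. On the other side of the origin, $Xf''=f'\ne0$ gives $|f'(v)|\sim C|v|^{1/a}$. So $F$ is neither strictly convex nor $C^\infty$.

There remain type I with $E=\R$ and type II with $E=0$. In both, $F_0=\int|\xi(\cdot)|\rho$, where the lines $\R\xi$ fill a dense open subset of the projective space. So the triangle inequality is strict for non-proportional vectors, which proves (a).

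Fix a unit vector $w_0\in\R^d$. Put $\varphi(s)=F_0(1,sw_0)$ in type I and $\varphi(s)=F_0(sw_0,1)$ in type II. Differentiating under the integral gives, for $s\ne0$,
$$\text{I: }\ \varphi''=C\,\frac{|s|^{b_1-1}e^{-\theta\arctan(1/s)}}{(1+s^2)^{1+b_1/2}},\qquad
\text{II: }\ \varphi''=C\,|s|^{-3}e^{-1/(2s^2)} .$$
The second function extends smoothly to $s=0$, with value $0$. The first extends smoothly exactly when $\theta=0$ and $b_1$ is an odd integer. In these cases $F_0$ is rotationally symmetric in $w$, and it is smooth for $w\ne0$ because of the Gaussian integration in $\eta$. This proves (b).

Finally, $\varphi''$ has a finite positive limit at $0$ only in type I with $b_1=1$ and $\theta=0$. Then $\rho$ is the standard Gaussian density on a half-space, so $F_0$ is Euclidean. This proves (c). \qed

\medskip
For $b_1=3$ and $\theta=0$, the norm $F_0$ is proportional to that of Example \ref{ex1}. One can also check that example directly. For $\sigma=y^1$ we have $df=|v|^2v/(1+|v|^2)^{3/2}$, which satisfies $\dot p=p$ along $X=\frac13(1+|v|^2)v$.

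Thus the Randers property holds in all dimensions, but it rests on the nondegeneracy of the fundamental tensor. Smoothness alone leaves countably many models. Without smoothness, every Euclidean Jordan algebra occurs, including the exceptional one.

Theorem \ref{A} determines exactly which tangent norms occur, and it determines the odd part of the metric. We have not described which $x$-dependent families of non-Euclidean models satisfy \eqref{EL}. Metrics defined only on a cone, such as Kropina metrics, are also not covered, since the proof uses convexity on the whole tangent space.

\end{document}
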